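\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fp}{{\mathbb F}_{p}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\nr}[1]{\|#1\|}

\begin{document}

\title{The Weakly Regular Perfect Nonlinear Monomials in Large Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several constructions of optimal ternary cyclic codes with parameters $[3^m-1,3^m-2m-2,5]$ start from a perfect nonlinear (PN) monomial. It is an old problem whether the Dembowski--Ostrom and Coulter--Matthews monomials are the only PN monomials. Both families are weakly regular. We prove that for every odd prime $p$ and every sufficiently large prime $m$ there is no other weakly regular PN monomial over ${\mathbb F}_{p^m}$. Nothing is assumed about the size or shape of the exponent. Without weak regularity, the number of further cyclotomic cosets of PN exponents in prime degree is bounded in terms of $p$ alone.
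\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, $q=p^m$ and $N=q-1$. Fix a generator $\omega$ of $\fq^*$, and write $\mathcal{C}_{(i_1,\dots,i_t)}$ for the cyclic code of length $N$ over $\fp$ formed by the polynomials that vanish at $\omega^{i_1},\dots,\omega^{i_t}$. The monomial $x^d$ is {\em perfect nonlinear} (PN), or {\em planar}, if $(x+1)^d-x^d$ permutes $\fq$. Equivalently, the sums
\[W(a,b)=\sum_{x\in\fq}\zeta_p^{{\rm Tr}(ax+bx^d)},\qquad b\ne0,\]
all have absolute value $\sqrt q$. A PN monomial is {\em weakly regular} if every quotient $W(a,b)/W(0,b)$ with $b\neq 0$ is a $p$-th root of unity. Both properties depend only on the $p$-cyclotomic coset of $d$ modulo $N$.

For $p=3$, Carlet, Ding and Yuan \cite{CDY} showed that every PN monomial gives a code $\mathcal{C}_{(0,1,d)}$ with parameters $[3^m-1,3^m-2m-2,5]$. Li, Li, Helleseth, Ding and Tang \cite{LLHDT} proved that these parameters are optimal and attained them with codes $\mathcal{C}_{(1,e,N/2)}$, again built from PN monomials. The reach of these constructions is thus set by the list of PN exponents. We call an exponent {\em known} if its cyclotomic coset contains one of
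\begin{itemize}
\item $p^i+1$, with $m/\gcd(m,i)$ odd \cite{DO};
\item $(3^i+1)/2$, with $p=3$ and $\gcd(i,2m)=1$ \cite{CM}.
\end{itemize}
The known exponents are weakly regular; for the second family see \cite{HHKWX}. The list has been proved complete for $m\le4$ \cite{Johnson,Coulter,BCV,CL}, and by Beierle and Beyne \cite{BB} when $m$ is a power of two and $p>5$. In another direction, Zieve \cite{Zieve}, together with Leducq \cite{Leducq}, proved that a fixed integer $d$, prime to $p$, for which $x^d$ is PN for infinitely many $m$ is $p^i+1$ or, when $p=3$, $(3^i+1)/2$. In prime degree $m\ge5$ there is no intermediate subfield to exploit, and these results leave the general exponent untouched.

This paper treats all exponents in large prime degree. The main result is Theorem \ref{thm-main}: {\em for each odd prime $p$ and all sufficiently large primes $m$, every weakly regular PN exponent over ${\mathbb F}_{p^m}$ is known.} The proof starts from the digit-sum inequality of \cite{BB}. In Section \ref{sec-short} we deduce that a PN exponent satisfies a congruence $Ad\equiv B$ in which $A$ and $B$ have boundedly many signed digits. In Section \ref{sec-limit} we show that it is then known, or comes from one of finitely many algebraic numbers in the fields $\Q(p^{1/k})$. In Section \ref{sec-radical} we eliminate these numbers by a geometric argument. Weak regularity is used only in this last step.

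\section{Auxiliary results about PN monomials and signed digits}

From now on $m>p$ is a prime. Then $p-1$ is coprime to $N/(p-1)$, and $p$ has order $m$ modulo every prime factor of $N/(p-1)$. Let $\eta$ be the quadratic character of $\fq$. For $x\in\Z_N$, let $s(x)$ be the sum of the base-$p$ digits of its representative in $[1,N]$. Implied constants may depend on $p$.

\begin{Lemma}\label{lem-BB} {\rm(\cite{CM,Johnson,BB})}
If $x^d$ is PN, then $\gcd(d,N)=2$, $d\equiv2\pmod{p-1}$, and
\begin{equation}\label{eq-BB}
s(e)+s(-de)\ge m(p-1)/2\qquad\text{for all } e\in\Z_N.
\end{equation}
\end{Lemma}

\begin{Lemma}\label{lem-second}
If $x^d$ is a weakly regular PN monomial, then $\eta\big((1+z)^d+(1-z)^d-2\big)=\eta(2)$ for all $z\in\fq^*$.
\end{Lemma}

\begin{IEEEproof}
Since $\gcd(d,N)=2$, we have $W(0,b)=\eta(b)\mathfrak g$ for $b\ne0$, where $\mathfrak g^2=\eta(-1)q$. Write $W(a,1)=\mathfrak g\zeta_p^j$. Galois conjugation gives $W(-2a,-2)=\eta(-2)\mathfrak g\zeta_p^{-2j}$, so $W(a,1)^2W(-2a,-2)=\eta(2)q\mathfrak g$. Summing over $a$,
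\[\sum_{x,y}\zeta_p^{{\rm Tr}\,\Phi(x,y)}=\eta(2)q\mathfrak g,\qquad \Phi(x,y)=(x+y)^d+(x-y)^d-2x^d.\]
By the PN property $\Phi$ vanishes only for $y=0$. Splitting the plane into lines through the origin, the left side becomes $\mathfrak g\sum\eta(\Phi)$, summed over the $q$ lines other than $y=0$. Hence every term equals $\eta(2)$.
\end{IEEEproof}

Let $\Gamma=\{1,p,\dots,p^{m-1}\}\subset\Z_N$, a multiplicative group of order $m$. The {\em weight} $w(x)$ is the least number of elements of $\pm\Gamma$ with sum $x$. It is subadditive and submultiplicative. Let $\nr{x}$ be the distance from $x/N$ to $\Z$.

\begin{Lemma}\label{lem-weight}
Each of $\sum_{\gamma\in\Gamma}\nr{\gamma x}$, $\sum_{\gamma\in\Gamma}\nr{\gamma x}^2$ and $|\{\gamma:\nr{\gamma x}\ge1/(p+1)\}|$ is $\asymp w(x)$. For $T\ge2$ we have $\sum_\gamma\min(1,T\nr{\gamma x})\ll w(x)\log T$.
\end{Lemma}

\begin{IEEEproof}
The upper bounds follow by subadditivity from the case $x=1$. Choose $y_i\equiv p^ix/N \pmod 1$ in $(-1/2,1/2]$. The integers $a_i=py_i-y_{i+1}$ satisfy $|a_i|\le p$ and $\sum_{i<m}a_ip^{m-1-i}\equiv x$. If $a_i\ne0$, then $|y_i|$ or $|y_{i+1}|$ is at least $1/(p+1)$. This gives the lower bounds.
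\end{IEEEproof}

\begin{Lemma}\label{lem-ring}
For infinitely many primes $m$, let a tuple of elements of $\Z_N$ be given, with length and weights bounded. After passing to a subsequence, there are an integer $k\ge1$, a free abelian group $G'$ of finite rank, and homomorphisms to the rings $\Z_N$ from the integral domain
\[R=O[G'],\qquad O=\Z[\theta^{\pm1}],\quad\theta=p^{1/k},\]
with the following properties. They map $G=\langle\theta\rangle\times G'$ into $\Gamma$, they map a fixed tuple of $R$ to the given tuples, and each nonzero element of $R$ has nonzero image for large $m$. In particular, for large $m$, a product of two nonzero elements of bounded weight is nonzero.
\end{Lemma}

\begin{IEEEproof}
We may assume that the given elements are signed sums of a fixed shape. Their terms, together with $p$, define homomorphisms $\Z^n\to\Gamma$. By a diagonal argument, each vector lies in the kernel either for all large $m$ or for no large $m$. Let $G$ be the quotient by the vectors of the first kind. It is torsion-free because the primes $m$ tend to infinity. Write the element corresponding to $p$ as $\theta^k$ with $\theta$ primitive, and put $R=\Z[G]/(\theta^k-p)$.

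A nonzero $x\in R$ is a sum $\sum x_\ell\ell$, with $0\ne x_\ell\in\Z[1/p]$ and the $\ell\in G$ distinct modulo $\langle p\rangle$. The cyclic distances between the images of the $\ell$ tend to infinity. Hence $p^{-j}\ell^{-1}x/N$ tends to $p^{-j}x_\ell$ modulo $1$, which is nonzero for large fixed $j$.
\end{IEEEproof}

\section{A short relation for every PN exponent}\label{sec-short}

Let $\varphi(t)=\{t\}-1/2$ for $t\notin\Z$ and $\varphi(t)=0$ for $t\in\Z$, and put $X(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma x/N)$. Then $s(x)=(p-1)(m/2+X(x))$ for $x\ne0$. Call $\delta\in\Z_N$ {\em $K$-admissible} if $X(\delta e)\ge-Kt$ whenever $e$ is a sum of $t$ elements of $\Gamma$. By (\ref{eq-BB}), $-d$ is $1$-admissible for every PN exponent $d$. Multiplying $\delta$ by a sum of $t$ elements of $\Gamma$ replaces $K$ by $Kt$.

Lemma \ref{lem-energy} below supplies an absolute constant $c_0\in(0,1/10)$. Put $\alpha=c_0/12$ and $\epsilon=\alpha/10$. A {\em move of size $L$} for $\delta$ is an element $A$ with $w(A\delta)=L$ and $w(A)\le L^\epsilon$. We shall contradict the following assumption when $L$ is large in terms of $p$ and $K$.
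\begin{itemize}
\item[(H)] $\delta$ is $K$-admissible and has a move $A$ of size $L\le w(2\delta)$, but no move of size in $[L^\epsilon,L^{1-\epsilon}]$.
\end{itemize}

\subsection{Consequences of the gap}

Assume (H), and put $B=A\delta$ and $H=L^8$. Note that $L\ll m$. An element $\chi$ with $w(\chi)\le L^{\epsilon^2}$ is either {\em light}, meaning $w(\chi\delta)<L^\epsilon$, or {\em heavy}, meaning $w(\chi\delta)>L^{1-\epsilon}$. These words are applied below only to elements of weight $O(\log^2L)$. If such an element is a combination of $O(\log L)$ light elements with coefficients in $\pm\Gamma$, it cannot be heavy, so it is light.

\begin{Lemma}\label{lem-light}
\begin{enumerate}
\item If $1\le h\le H^2$ and $h\chi$ is light, then $\gcd(h,N)\chi$ is light.
\item If $\gamma\in\Gamma$, $1\pm\gamma\ne0$ and $(1\pm\gamma)\chi$ is light, then $(p-1)\chi$ is light.
\item No integer $h$ with $1\le h\le H^2$ is light.
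\end{enumerate}
\end{Lemma}

\begin{IEEEproof}
1) Let $h>1$ and let $c_t\in[0,h)$ be the residue of $p^t$. The elements $\chi_t=(p^t-c_t)\chi$ satisfy $\chi_0=0$ and $\chi_{t+1}=p\chi_t+jh\chi$ with $0\le j<p$. By induction all are light, including $\chi_m=(1-c_m)\chi$. Now $\gcd(h,N)$ is a combination of $h$ and $1-c_m$ with coefficients of absolute value at most $h$.

2) For the minus sign, induction shows that all $(1-\gamma^j)\chi$ are light, and some $\gamma^j$ equals $p$. For the plus sign, $(1+\gamma^j)\chi$ is light for all odd $j$, and $j=m$ shows that $2\chi$ is light.

3) Suppose that $h$ is light. By 1) we may assume $h\mid N$. Let $c(\gamma)\in[0,h)$ be the residue of $\gamma$. All $\gamma-c(\gamma)$ are light, by the proof of 1). Averaging over $\beta\in\Gamma$ and replacing $\delta$ by a suitable $\beta\delta$, we get
\[\sum_\gamma\nr{(\gamma-c(\gamma))\delta}+m\nr{h\delta}\ll L^\epsilon.\]
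Write $\delta=x+u$, where $x$ is the nearest multiple of $N/h$. Then $\gamma u=(\gamma-c(\gamma))\delta+c(\gamma)u$ and $\nr{c(\gamma)u}\le\nr{h\delta}$, so $w(u)\ll L^\epsilon$. As $w(2\delta)\ge L$, we have $2x\ne0$.

If $1\le j\le h$ and $jx\ne0$, all $\nr{\gamma jx}$ are at least $1/h$, and Lemma \ref{lem-weight} gives $X(jx)-X(j\delta)\ll L^{2\epsilon}$. Since $\delta$ is admissible and $X$ is odd, $X\ll L^{2\epsilon}$ on all multiples of $x$.

The order of $x$ has a divisor $\ell$ that is $4$ or an odd prime. If $\ell\mid p-1$, then $X(N/\ell)=m(1/\ell-1/2)$, which is too large in absolute value. Otherwise $\ell$ is prime, and there are $(\ell-1)/2m$ odd characters $\xi$ modulo $\ell$ with $\xi(p)=1$. For each of them the lower bound for $|L(1,\xi)|$ (Siegel's theorem when $\xi$ is real) gives
\[\Big|\sum_{j}\xi(j)X(jN/\ell)\Big|=\frac{m\sqrt\ell}{\pi}|L(1,\xi)|\gg m\sqrt\ell\,L^{-\epsilon}.\]
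By Parseval's identity some $|X(jN/\ell)|$ is $\gg\sqrt mL^{-\epsilon}$, again a contradiction.
\end{IEEEproof}

Write $\chi\sim\chi'$ if $(p-1)(\chi-\chi')$ is light. This is an equivalence relation, compatible with addition and with multiplication by $\Gamma$. By Lemma \ref{lem-light}, distinct elements of $\pm\Gamma$ are inequivalent, and so are distinct integers in $[0,H]$. Since $\gcd((p-1)^2,N)=p-1$, we also have the cancellation law
\begin{equation}\label{eq-cancel}
(\gamma-\gamma')\chi\sim0,\quad\gamma\ne\gamma'\ \text{in }\Gamma\quad\Longrightarrow\quad\chi\sim0.
\end{equation}
Let $S=\{\beta\in\Gamma:\nr{\beta B}\ge1/(p+1)\}$, so that $|S|\asymp L$. The next proof adapts the sum--product argument of \cite{BKT,Garaev} to the relation $\sim$.

\begin{Lemma}\label{lem-energy}
For some absolute $c_0>0$, only $O(L^{3-c_0})$ of the expressions $\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4$ with $\beta_i\in S$ are light.
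\end{Lemma}

\begin{IEEEproof}
Suppose not. The symbols $\lesssim$ and $\gtrsim$ hide factors $O(L^{Cc_0})$ with $C$ absolute. Let $[U]$ be the number of classes in a set $U$. The usual injection proves Ruzsa's inequality $[U-V][W]\le[U-W][V-W]$.

Put $S^*=\{\beta:\nr{\beta B}\ge1/(4p+4)\}$ and $P=\{\tau\in\Gamma:|\tau S\cap S^*|\ge|S|/4\}$. Then $|P|\le4|S^*|\ll L$. If $\chi=\sum\pm\beta_i$ is light, then $w(\chi B)\le L^{2\epsilon}$. So for all but $O(L^{2\epsilon})$ elements $\beta\in S$ we have $\nr{(\beta/\beta_1)\chi B}<1/(4p+4)$, and then $\beta\beta_i/\beta_1\in S^*$ for some $i\ge2$. Hence some $\beta_i/\beta_1$ with $i\geq 2$ lies in $P$.

Thus, for fixed signs, $\beta_1\pm\beta_2\sim\pm\beta_3\pm\beta_4$ has $\gtrsim L^3$ solutions with $\beta_2\in\beta_1P$. A class has at most $|S|$ representations by the right side. Discarding classes with few representations, we get a set of $\lesssim L$ classes that contains $\beta_1\pm\beta_2$ for $\gtrsim L^2$ pairs with $\beta_2\in\beta_1P$. These pairs form a bipartite graph. By \cite[Cor.~6.20]{TV} there are $T,T'\subset S$ of sizes $\gtrsim L$ such that each pair in $T\times T'$ is joined by $\gtrsim L^2$ paths of length three. Given its endpoints, a path is determined by the classes of its three edges. Therefore $[T\pm T']\lesssim L$, and so $[T-T]\lesssim L$.

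Every $a\in T$ has degree $\gtrsim L$, so $|aP\cap S|\gtrsim L$. Two applications of the Cauchy--Schwarz inequality give $\sum_{a,b\in T}|aT\cap bT|\gtrsim L^3$. Choose $b$ and $T_1\subset T$ with $|T_1|\gtrsim L$ and $|aT\cap bT|\gtrsim L$ for $a\in T_1$. Ruzsa's inequality gives first $[aT-bT]\lesssim L$ and then $[aT-a'T]\lesssim L$ for $a,a'\in T_1$.

Let $D=-D$ be the set of classes with at least $L^{1-Cc_0}$ representations in $T-T$. For large $C$ it contains the differences of half the pairs in $T_1^2$. So some $T_2\subset T_1$ with $|T_2|\gtrsim L$ lies in a translate of $D$. We claim that
\begin{equation}\label{eq-six}
[\pm a_1T_2\pm\dots\pm a_6T_2]\lesssim L\qquad(a_i\in T_1).
\end{equation}
For each class in $\sum a_iD$ fix a representation $\sum a_i\xi_i$. There are $\gtrsim L^6$ ways to write all $\xi_i\sim u_i-u_i'$ with $u_i,u_i'\in T$. Record $u_1'$ and the six classes of $a_iu_i-a_{i+1}u_{i+1}'$, with indices modulo $6$. The record determines the sum, then the $\xi_i$, and then all $u_i,u_i'$. There are $\lesssim L^7$ records, which proves (\ref{eq-six}).

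We now show that for $0\le j\le H$ there are $a_i\in T_2$ with $a_1\ne a_2$ and $j(a_1-a_2)\sim a_3-a_4$. This is clear for $j=0$. Assume it for $j$. If $c_0$ is small, (\ref{eq-six}) shows that $(a_1-a_2)x+(a_3-a_4+a_1-a_2)y$ takes equivalent values at two different pairs $(x,y),(x',y')\in T_2^2$. By (\ref{eq-cancel}), $(j+1)(y-y')\sim x'-x$, and $y=y'$ would force $x=x'$. This completes the induction. Since $H>|S|^4$, two values $j\ne j'$ share the same $a_i$, and (\ref{eq-cancel}) gives $j\sim j'$, which is false.
\end{IEEEproof}

\subsection{A random multiplier}

We choose a multiplier at random and then bias some of its digits slightly. The idea is related to the method of \cite{Barak} for constraint satisfaction problems.

\begin{Lemma}\label{lem-descent}
Assumption (H) is false when $L$ is large in terms of $p$ and $K$.
\end{Lemma}

\begin{IEEEproof}
Write $A=A^+-A^-$, where $A^*=A^++A^-$ is a sum of $w(A)$ elements of $\Gamma$. Let $I_0$ and $I$ be independent Poisson multisets on $\Gamma$, with intensities $\lambda=L^{-1+2\epsilon}$ and $\rho=L^{-1-2\alpha}$ per element. Put
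\[z=\delta\Big(\sum_{\gamma\in I_0}\gamma+A^*\sum_{\gamma\in I}\gamma\Big),\qquad Y(z)=L^{-1+3\alpha}\sum_{\beta\in S}\sin\frac{2\pi\beta z}N,\]
and let $g$ be $Y$ truncated to $[-1,1]$. Fix $t=\pm1$. Independently for each point $\gamma$ of $I$, let $\varepsilon_\gamma$ be a fair sign with probability $q_\gamma=(1+tg(z/\gamma))/2$, and $0$ otherwise. Put $z_t=z+B\sum_{\gamma\in I}\varepsilon_\gamma\gamma$.

Then $z_t$ is $\delta$ times a sum of at most $|I_0|+2w(A)|I|$ elements of $\Gamma$, and its law is $\Gamma$-invariant. Admissibility gives
\begin{equation}\label{eq-lower}
\E\,\varphi(jz_t/N)\ge-L^{-1+3\epsilon}\qquad(1\le j\le L^4).
\end{equation}

Write ${\bf e}(x)=e^{2\pi ix/N}$ and $b_h(\gamma)=1-\cos(2\pi h\gamma B/N)$. For $1\le h\le H$ we have $b_h(\gamma)\le b(\gamma):=\min(2,2\pi H\nr{\gamma B})$, and $\kappa:=\rho\sum b(\gamma)\ll L^{-2\alpha}\log L$. Let $\nu_t(h)=\E\,{\bf e}(hz_t)$. This equals $\E[{\bf e}(hz)\prod_{\gamma\in I}(1-q_\gamma b_h(\gamma))]$. Expanding the product and using the Mecke formula for Poisson processes,
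\begin{equation}\label{eq-mecke}
\nu_t(h)=\sum_{n\ge0}\frac{(-\rho)^n}{n!}\sum_{\gamma_1,\dots,\gamma_n}\prod_ib_h(\gamma_i)\ \E\Big[{\bf e}(hz^*)\prod_i\frac{1+tg(z^*/\gamma_i)}2\Big],
\end{equation}
where $z^*=z+\delta A^*\sum\gamma_i$.

For heavy $\chi$, the randomness of $I_0$ and Lemma \ref{lem-weight} give $|\E\,{\bf e}(\chi z^*)|\le\exp(-cL^\epsilon)$, which is negligible. So the variables ${\bf e}(hz^*)$, $1\le h\le H$, are almost orthonormal. The inequalities of Bessel and Minkowski yield
\begin{equation}\label{eq-bessel}
\sum_{h\le H}|\nu_t(h)|^2\ll e^{2\kappa}\ll1.
\end{equation}
Also, at every argument $z^*/\gamma$ we have $\E Y^2\ll L^{-1+6\alpha}$ and, by Lemma \ref{lem-energy}, $\E Y^4\ll L^{-1}$.

Sort the terms of (\ref{eq-mecke}) by the number of factors $g$. Terms with none are negligible. Terms with three or more contribute $O(\kappa^3L^{-1+6\alpha})=O(L^{-1}\log^3L)$. In the remaining terms the fourth moment bound lets us replace $g$ by $Y$, at total cost $O(L^{-1})$.

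{\em Two factors.} Let them belong to $\gamma_1$ and $\gamma_2$. The imaginary part is a combination of the numbers ${\rm Im}\,\E\,{\bf e}(\chi z^*)$, with $\chi=h\pm\beta/\gamma_1\pm\beta'/\gamma_2$ and $\beta,\beta'\in S$. Only light $\chi$ matter, and for these
\[|{\rm Im}\,\E\,{\bf e}(\chi z^*)|\ll\E\nr{\chi z^*}\ll L^{-1+3\epsilon}+\sum_i\nr{\gamma_i\chi\delta A^*}.\]
For fixed $h$ and signs, each of $\beta/\gamma_1$ and $\beta'/\gamma_2$ determines the other. Hence the sum of $b(\gamma_1)b(\gamma_2)$ over the light choices of $(\gamma_1,\gamma_2,\beta,\beta')$ is $O(L^3\log L)$. With the extra factor $\nr{\gamma_1\chi\delta A^*}$ it is $O(L^{2+2\epsilon}\log L)$: fix $\gamma_2$ and $\beta'$, which determine $\chi$, and sum over $\gamma_1$. The index $i=2$ is symmetric. For $i\ge3$, summation over $\gamma_i$ gives a factor $O(\rho L^{2\epsilon})$. Altogether the imaginary part of these terms is
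\[\ll\rho^2L^{-2+6\alpha}L^{2+3\epsilon}\log L\ll L^{-1}.\]

{\em One factor.} These terms are odd in $t$. The element $1\pm\beta/\gamma$ is heavy unless it is zero. So for $h=1$ their imaginary part is, up to a negligible error,
\[-\frac{t\rho L^{-1+3\alpha}}4\exp\Big(-\frac\rho2\sum_\gamma b_1(\gamma)\Big)\sum_{\gamma\in S}b_1(\gamma).\]

With $u_t={\rm Im}\,\nu_t$, we have shown that
\begin{equation}\label{eq-signal}
u_1(h)+u_{-1}(h)\ll L^{-1}\log^3L,\qquad|u_1(1)|\gg L^{-1+\alpha}.
\end{equation}
The function $\varphi$ lies between trigonometric polynomials of degree $n$ whose difference has integral $O(1/n)$ \cite{Vaaler}. With (\ref{eq-bessel}) this gives, for $j\le L^4$,
\[\E\,\varphi(jz_t/N)=-\frac1\pi\sum_{h\le H/j}\frac{u_t(jh)}h+O(L^{-2}).\]
The two expectations for $t=\pm1$ obey (\ref{eq-lower}), and by (\ref{eq-signal}) their sum is $O(L^{-1}\log^4L)$. So both are $O(L^{-1+3\epsilon})$. By M\"obius inversion,
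\[u_1(1)=\sum_{j\le H}\frac{\mu(j)}j\sum_{h\le H/j}\frac{u_1(jh)}h.\]
The terms with $j>L^4$ contribute $O(L^{-1})$, by (\ref{eq-bessel}) and the divisor bound. Hence $u_1(1)\ll L^{-1+4\epsilon}$, contrary to (\ref{eq-signal}).
\end{IEEEproof}

\begin{Theorem}\label{thm-short}
Let $\delta$ be $K$-admissible.
\begin{enumerate}
\item $A\delta=B$ for some $A\ne0$ and $B$ whose weights are bounded in terms of $p$ and $K$.
\item If $A(\delta-U)=0$, where $A\ne0$ and $w(A),w(U)\le K$, and if $m$ is large in terms of $p$ and $K$, then $2\delta=2U$.
\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
Fix a large $L_0=L_0(p,K)$. If $w(2\delta)<L_0$, then 1) is clear, and 2) follows from the last assertion of Lemma \ref{lem-ring}. Otherwise start with the move $2$ and apply Lemma \ref{lem-descent} repeatedly. We reach a move $A'$ of size $L\in[L_0^\epsilon,L_0)$, which proves 1). In the situation of 2), the element $A'(\delta-U)$ has bounded weight and is killed by $A$, so it is zero. Then $L=w(A'U)\le KL^\epsilon$, which is false. So this case does not occur.
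\end{IEEEproof}

\section{PN exponents that satisfy a short relation}\label{sec-limit}

Take PN exponents $d_m$ for infinitely many primes $m$. By Theorem \ref{thm-short} and Lemma \ref{lem-ring}, along a subsequence $-Ad_m=B$ for fixed nonzero $A,B\in R$. Put
\[\delta=B/A,\qquad J=R+R\delta,\qquad\mathfrak a=\{x\in R:x\delta\in R\},\qquad\K=\Q(\theta),\]
so that $J/R\cong R/\mathfrak a$. {\em Zeros} and {\em poles} of $\delta$ refer to the primes of the factorial ring $\K[G']$.

\subsection{The digit inequality in the limit}

A character $\chi:J\to\R/\Z$ is {\em periodic} if it is invariant under a subgroup of finite index in $G$. Given also an additive map $\mu:J\to\R$, put $[x]=\{\chi(x)\}$ if $\chi(x)\ne0$, $[x]=0$ if $\chi(x)=0<\mu(x)$, and $[x]=1$ otherwise. Fix a basis $g_1,\dots,g_r$ of $G'$, and let $\Omega_T=\{\theta^i\prod g_j^{t_j}:0\le i<k,\ 0\le t_j<T\}$.

\begin{Lemma}\label{lem-transfer}
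For periodic $\chi$ and any $\mu$, the mean of $[g]+[g\delta]$ over $g\in\Omega_T\langle p\rangle$ is at least $1/2-O(1/T)$. The implied constant does not depend on $\chi$ or $\mu$.
\end{Lemma}

\begin{IEEEproof}
Let $n$ be large in terms of $T,\chi,\mu$. Identify $J$ with the ideal $AJ$, and extend $\chi+p^{\sqrt n-n}\mu\bmod1$ to a character $y$ of $R$. Consider the box $\mathcal B=\Omega_T\{1,p,\dots,p^{n-1}\}\subset G$.

For large $m$, all but a proportion $1/T$ of $\Gamma$ is covered by disjoint translates $\beta\mathcal B$. Indeed, by Weyl's criterion the characters of $\Gamma$ become dense among those of $G$. For each direction of the box, with side $n_i$, take a character of $\Gamma$ that is close to $1/n_i$ on that basis element and close to $0$ on the others. Then use those $\beta$ on which these characters lie inside $(0,1/n_i)$, not too near the endpoints.

Choose $x\in\Z_N$ such that the first base-$p$ digit of $\{\beta gx/N\}$ is that of $\{y(g)\}$, for all these $\beta$ and all $g\in\mathcal B$. Then $\beta gp^tx/N\equiv y(gp^t)+O(p^{t-n})$ for $g\in\Omega_T$. Put $e=Ax$, so that $-d_me=Bx$. The perturbation by $\mu$, where it is nonzero, dominates this error, and it is small for $t<n-2\sqrt n$. So for all but a proportion $O(1/T)$ of the elements $\gamma=\beta g$, the representatives of $\gamma e/N$ and $-\gamma d_me/N$ in $(0,1]$ are at most $[g]+1/T$ and $[g\delta]+1/T$. By (\ref{eq-BB}) the sum of these representatives has mean at least $1/2$.
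\end{IEEEproof}

The conclusion of Lemma \ref{lem-transfer} is symmetric in $\delta$ and $1/\delta$. Hence the rest of this subsection applies to $1/\delta$ as well.

\begin{Lemma}\label{lem-tests}
\begin{enumerate}
\item Let $\psi:R\to\R$ be a ring homomorphism that is positive on $G$, and let $\xi$ be a complex character of $G'$ of odd order $n$. If $\delta$ is regular at $\psi$ and $\psi\xi$, then $\psi(\delta)\le0$ and $|(\psi\xi)(\delta)|\le n|\psi(\delta)|$.
\item If $\delta$ has a pole and $\chi$ is periodic, then $\{\chi(g)\}+\varphi(\chi(g\delta))$ has nonnegative mean over $G$.
\end{enumerate}
\end{Lemma}

\begin{IEEEproof}
1) Take $\chi=0$ and $\mu=\psi+{\rm Re}(c\psi\xi)$ with $|c|<1$. Then $\mu(g)>0$, so the set of $g$ with $\mu(g\delta)>0$ has density at most $1/2$. The choice $c=0$ gives the first claim. The second holds because the $n$-th roots of unity can be rotated so that $(n+1)/2$ of them have real part at least $\sin(\pi/2n)\ge1/n$.

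2) Take $\mu_0$ positive on $G$. Since $\delta$ has a pole, some $\mu_1$ vanishes on $R$ and has $\mu_1(g\delta)\ne0$ for all $g\in\Omega_T$. Average Lemma \ref{lem-transfer} over $\mu=\mu_0\pm M\mu_1$ with $M$ large, and let $T\to\infty$.
\end{IEEEproof}

\begin{Lemma}\label{lem-pole}
Suppose that $\delta$ has a pole. The elements of $G$ that are $\pm1$ modulo every pole form a cyclic group $\langle\sigma\rangle$, with $\sigma\notin\langle\theta\rangle$, and $U=-(1+\sigma)\delta$ lies in $R$.
\end{Lemma}

\begin{IEEEproof}
Let $\bar G$ be the image of $G$ in a finite quotient ring of $R/\mathfrak a$. Applying Lemma \ref{lem-tests} to $\pm\chi$ gives $\sum_{g\in\bar G}\varphi(\chi(g))=0$ for every character $\chi$ of that ring. Davenport's identity $\sin2\pi t=-\pi\sum_j\mu(j)\varphi(jt)/j$ \cite{Davenport}, with $\mu$ the M\"obius function, then gives $\sum_{g\in \bar G}\sin2\pi\chi(g)=0$ for all $\chi$. So $-1\in\bar G$. By compactness, some $\hat\sigma$ in the profinite completion of $G$ maps to $-1$ in all finite quotients of $R/\mathfrak a$.

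Let $\mathfrak p$ be a pole, and let $\Lambda$ be the group generated by $-1$ and $G$ in its residue field. By N\'eron's specialization theorem \cite[\S11.1]{Serre}, some homomorphism from $R/(\mathfrak p\cap R)$ to a number field is injective on $\Lambda$. By Chevalley's theorem \cite{Chevalley}, every subgroup of finite index in a finitely generated multiplicative subgroup of a number field contains a congruence subgroup, with modulus coprime to any given integer. Hence $\hat\sigma$ maps to $-1$ in the profinite completion of $\Lambda$. In particular, $-1$ lies in the image of $G$.

The residue field has transcendence degree $r-1$ and $\theta$ has infinite order, so $\Lambda$ has rank at least $r$, while $G$ has rank $r+1$. Therefore $\{g:g\equiv\pm1\bmod\mathfrak p\}$ is cyclic, with a generator $\sigma_{\mathfrak p}\equiv-1$, and $\hat\sigma$ is a power of $\sigma_{\mathfrak p}$ with odd profinite exponent. Comparing $2$-adic parts, a generator $\sigma$ of $\bigcap\langle\sigma_{\mathfrak p}\rangle$ is an odd power of every $\sigma_{\mathfrak p}$, and $\hat\sigma$ is an odd profinite power of $\sigma$. So $1+\sigma$ vanishes at all poles, and $\sigma\notin\langle\theta\rangle$.

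Suppose that a pole is multiple. Choose a complex point on it, with $\theta=p^{1/k}$, at which the numerator of $\delta$ is nonzero. Write this point as $\psi u$ with $\psi$ positive and $u$ unitary. For odd $n$, some $\xi$ with $\xi^n=1$ is within $O(1/n)$ of $u$. As $1+\sigma$ is nonzero at $\psi$ and $\psi\xi$, both points are regular. But $|(\psi\xi)(\delta)|\gg n^2$, contrary to Lemma \ref{lem-tests}. Thus $U\in\K[G']$.

If $U\notin R$, some multiple of $U$ by an element of $O$ is nonzero modulo $R$ and is killed by a maximal ideal $\mathfrak m$ of $O$. It lies in a torsion-free $(O/\mathfrak m)[G']$-module, so $\mathfrak a\subset\mathfrak mR$. But $\hat\sigma$ is not a scalar in the finite ring $(O/\mathfrak m)[G'/G'^{2^j}]$ when $j$ is large. This contradicts the choice of $\hat\sigma$.
\end{IEEEproof}

We say that $-\delta$ is of {\em quotient type} if $-\delta=P/Q$, where each of $P$ and $Q$ is a sum of one or two elements of $G$.

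\begin{Lemma}\label{lem-quotient}
If $\delta$ has a zero or a pole, then $-\delta$ is of quotient type.
\end{Lemma}

\begin{IEEEproof}
We may assume that there is a pole. Write $\sigma=\theta^ix^b$ with $x\in G'$ primitive and $b\ge1$. Up to units, the denominator of $\delta$ is a polynomial in $x$ dividing $1+\sigma$. Likewise the numerator is $1$, or a polynomial in a primitive $x'$ dividing $1+\sigma'$. If $x'=x^{\pm1}$, we take $x'=x$ and assume by symmetry that the numerator has degree at most that of the denominator.

Write $U=\sum u_\ell\ell$, with nonzero integers $u_\ell$ and the $\ell\in G$ distinct modulo $\langle p\rangle$. If $g\in G$ is congruent to a rational number modulo the denominator, then $g\in\langle\theta,x\rangle$. Taking $b$-th powers shows that this number is $\pm p^j$, so $g\in\langle p,\sigma\rangle$. Hence $\ell^{-1}\delta$ and $\ell'^{-1}\delta$ are proportional in $(J/R)\otimes\Q$ only if $\ell/\ell'\in\langle p,\sigma\rangle$. Call $\ell$ {\em isolated} if there is no such $\ell'\ne\ell$.

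{\em A test.} Let $c:R\to\Z[1/p]$ be the additive map that fixes $\langle p\rangle$ and kills the rest of $G$. Let $\chi'$ be a periodic character of $J/R$ with all $t_{\ell j}=\chi'(p^j\ell^{-1}\delta)$ nonzero. Apply Lemma \ref{lem-tests} to $\chi(y)=\chi'(y)+\sum_{g\in G}c(g^T(1+\sigma)y)\bmod 1$, and let $T\to\infty$ through multiples of the period. The values $\varphi(\chi'(g\delta))$ cancel under $g\mapsto\sigma g$, and the values $\{\chi(g)\}$ sum to at most $2/(p-1)$ over $G/G^T$. We obtain
\begin{equation}\label{eq-test}
\sum_\ell\sum_{j<0}\big(\varphi(t_{\ell j}-u_\ell p^j)-\varphi(t_{\ell j})\big)\ge-\frac2{p-1}.
\end{equation}
Now let $\mu:J/R\to\R$ be additive, with every $\mu_\ell=\mu(\ell^{-1}\delta)$ irrational. Suppose that for each $\ell$ either $u_\ell<0$ or $|\mu_\ell|>|u_\ell|$. Then (\ref{eq-test}) also holds with $t_{\ell j}=p^j\mu_\ell$. Indeed, $R/\mathfrak a$ is residually finite, so periodic characters approximate $\mu\bmod1$ on any range $-n\le j<0$. For a close enough approximation and large $n$, either condition makes the terms with $j<-n$ sum to at most $O(p^{-n})$.

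It follows that $u_\ell>0$ for isolated $\ell$. Otherwise choose $\mu_\ell\in(u_\ell,0)$ and $|\mu_{\ell'}|>|u_{\ell'}|$ for all $\ell'\ne\ell$. The terms for $\ell$ in (\ref{eq-test}) then tend to $-1$, while the other series converge.

{\em Case 1: all $\ell$ are isolated.} For a small irrational $\varepsilon>0$, put
\[\mu(y)=-(1+\varepsilon)\sum_{j\in\Z}(-1)^jc(\sigma^j(1+\sigma)y).\]
This vanishes on $R$, and $\mu_\ell=(1+\varepsilon)u_\ell$. Inequality (\ref{eq-test}) now says that the digit sums of the $u_\ell$ total at most $2$, as required.

{\em Case 2: some $\ell$ is not isolated.} Then $x'=x$, and numerator and denominator have equal degree. After multiplying $\delta$ by an element of $G$, we have $U=c_0+\dots+c_bx^b$ with $c_i\in O$. The terms of $c_ix^i$ with $0<i<b$ are isolated, so these $c_i$ are nonnegative reals. Letting $\psi(x)$ tend to $0$ and to $\infty$ in Lemma \ref{lem-tests} gives $c_0,c_b>0$. The same holds for $U'=-(1+\sigma')/\delta$, of degree $b'$ say, and $UU'=(1+\sigma)(1+\sigma')$.

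Suppose that $c_i>0$ for some $0<i<b$. Comparing the degrees that occur gives $i=b'$ and $b=2b'$, and shows that $U'$ is linear in $x^{b'}$. Comparing real roots in the variable $x^{b'}$ then makes $U'$ proportional to $1+\sigma'$. So $\delta$ is constant, which is excluded.

Hence $U$ is a binomial. Its roots have absolute value a rational power of $p$, and $p$ is totally ramified in $\K$, so $U=c_0(1+\theta^j\sigma)$ with $j\ne0$. It follows that $\sigma'=\theta^j\sigma$ and $U'=c_0^{-1}(1+\sigma)$. By symmetry assume $j>0$.

Write $U=\sum_{0\le i<k}(u_i+u_i'\sigma)\theta^i$. As $\sigma$ acts by $-1$ on $J/R$, the two terms with index $i$ contribute to (\ref{eq-test}) summands of the form $\varphi(t-u_ip^n)-\varphi(t+u'_ip^n)$. They therefore act as one term with coefficient $u_i+u_i'$. The $k$ values $\mu(\theta^{-i}\delta)$ can be chosen freely. The two arguments above show that $V=c_0(1+\theta^j)$ is a sum of at most two powers of $\theta$. So is $V'=c_0^{-1}(1+\theta^j)$.

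Dividing by powers of $\theta$, we get $(1+\theta^j)^2=(1+\theta^i)(1+\theta^{i'})$ with $0\le i\le i'\le\infty$, where $\theta^\infty=0$. If $i=0$, reduction modulo $\theta$ forces $i'=0$, which is impossible. So $i>0$, and comparing the $\theta$-adic valuations of both sides minus $1$ gives $i=j$. Thus $c_0$ is a power of $\theta$, and $U$ is a sum of two elements of $G$.
\end{IEEEproof}

\subsection{Reduction to finitely many families}

\begin{Lemma}\label{lem-known}
If $-\delta$ is of quotient type, then $d_m$ is known for all large $m$ in the subsequence.
\end{Lemma}

\begin{IEEEproof}
Write $d=d_m$ and $\Delta(x)=(x+1)^d-x^d$. Theorem \ref{thm-short}, applied to $-Qd$, gives $Qd\equiv P$ or $Qd\equiv P+N/2$. Up to powers of $p$, we have $P\in\{1,1+p^i\}$ and $Q\in\{1,1+p^l\}$. Modulo $p-1$ we have $d\equiv2$ and $N/2\equiv(p-1)/2$. This leaves the following cases.
\begin{enumerate}
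\item $Q=1$. Either $d\equiv1+p^i$ or $d\equiv1+N/2$. In the second case $\Delta(x)=1$ whenever $x$ and $x+1$ are squares, so $x^d$ is not PN.

\item $(1+p^l)d\equiv1+N/2$, with $p\in\{3,7\}$. If $p=7$ or $l\ne0$, choose $r=1+p^j$ so that the digits of $Qr$ are at most $(p-1)/2$ and sum to $4$. Then $e=N/2-Qr$ has $-de=r$ and violates (\ref{eq-BB}).

If $p=3$ and $l=0$, then $(\pm u^2)^d=u$ for all squares $u$. By Weil's bound, some $b$ has $\eta(b)=\eta(b^2-1)=-\eta(b^2+1)=1$. Then $u-v=b$ has a solution in nonzero squares with $u^2-v^2=1$, and another with $u^2+v^2=1$. So $\Delta$ takes the value $b$ at a square and at a nonsquare.

\item $p=5$ and $(1+5^l)d\equiv1+5^i+N/2$. Then $e=N/4-Q$ has $-de=P$ and $s(e)=m+O(1)$, contrary to (\ref{eq-BB}).

\item $p=3$ and $(1+3^l)d\equiv1+3^i$. If $l=0$, the even solution is known, unless $i=0$, which was excluded in 1). Let $l\ne0$ and $\gamma=3^l$. We may write $P=1+\gamma^j$ with $j$ odd and $1\le j\le m$. As $d$ is even, $-d\equiv N/2-\sum_{t<j}(-\gamma)^t$. So $-d$ and $-\gamma d$ add without carries. By Lucas' theorem,
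\[\sum_x\Delta(x)^{1+\gamma}=-2\sum_x(x+1)^dx^{\gamma d}\ne0,\]
and $\Delta$ is not a permutation.
\end{enumerate}
Hence only known exponents remain.
\end{IEEEproof}

Let $k\ge1$ and $f\in\Z[x]$, and let $H$ be a positive multiple of $p-1$ prime to $p$. The {\em radical family} $(k,H,f)$ consists of the pairs $(m,d)$ with $m$ prime and
\[Hd\equiv p^jf(p^\tau)\pmod N\quad\text{for some }j,\qquad k\tau\equiv1\pmod m.\]
Its {\em value} is $a=f(p^{1/k})/H$. For each $m$ it contains at most $H$ cyclotomic cosets.

\begin{Example}
The exponents $3^{(m+1)/2}-1$, used in \cite{LLHDT}, lie in a radical family with $k=2$ and value $\sqrt3-1$.
\end{Example}

\begin{Theorem}\label{thm-families}
For each odd prime $p$, finitely many radical families contain all PN exponents in prime degree that are not known.
\end{Theorem}

\begin{IEEEproof}
Enumerate the families, and note that each pair $(m,d)$ lies in one with $k=1$. If the theorem fails, choose for every $i$ a PN exponent that is not known and lies outside the first $i$ families. The degrees tend to infinity, so the analysis above applies along a subsequence. By Lemmas \ref{lem-quotient} and \ref{lem-known}, $\delta$ has no zeros or poles. Thus $-h\delta=f(\theta)g$, with $g\in G$, $f\in\Z[x]$ and $h$ a positive integer prime to $p$. Theorem \ref{thm-short}, applied to $-hd_m$, gives $2hd_m=2f(\theta)g$ in $\Z_N$ for large $m$. So infinitely many of our exponents lie in a single family, a contradiction.
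\end{IEEEproof}

\section{Weakly regular PN monomials in radical families}\label{sec-radical}

Fix a radical family that contains weakly regular PN exponents $d$ for infinitely many primes $m$, normalized so that $j=0$. Its value $a$ is nonzero. We shall show that $a$ is of quotient type, with $G=\langle\theta\rangle$. Write
\[a=a_1\theta^{i_1}+\dots+a_n\theta^{i_n},\]
where the $i_l\ge0$ are distinct modulo $k$ and the rational numbers $a_l$ are $p$-adic units. If $n=1$ we may take $k=1$ and $a=a_1$.

For $c,c'\in\fp^*$, let $\mathcal X$ be the smooth, geometrically irreducible curve
\[1+z=cv^H,\qquad1-z=c'w^H,\qquad vw\ne0.\]
On $\mathcal X^k$ we have coordinates $(z_j,v_j,w_j)$ for $0\le j<k$. Extend them to all $j\ge0$ by the rule that adding $k$ to an index takes the $p$-th power. Put
\[F_j^+=c^2\prod_lv_{j+i_l}^{Ha_l},\qquad F_j^-=c'^2\prod_lw_{j+i_l}^{Ha_l},\qquad C_j=F_j^++F_j^--2.\]

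\begin{Lemma}\label{lem-square}
For all $c,c'$, the product $\Pi=C_0\cdots C_{k-1}$ is a square in the function field of $\mathcal X^k$ over $\overline{\mathbb F}_p$.
\end{Lemma}

\begin{IEEEproof}
Otherwise the variety $\mathcal Y$ given by $Y^2=\Pi\ne0$ is geometrically irreducible. Let $\vartheta$ be the endomorphism of $\mathcal Y$ that raises all indices by one and multiplies $Y$ by $C_0^{(p-1)/2}$. Then $\vartheta^k$ is the Frobenius map. By a theorem of Hrushovski, see \cite[Thm.~0.1]{Varshavsky}, an irreducible correspondence on an irreducible variety, with both projections dominant, meets the graph of every sufficiently high power of Frobenius. We apply this to the finitely many correspondences formed by $\vartheta^r$, $0\le r<k$, and $Y\mapsto\pm Y$. For all large $m$ and both signs, we get a point with $\vartheta^m(x,Y)=(x,\pm Y)$.

At such a point $v_{j+m}=v_j$. Hence $v_0\in\fq$ and $v_j=v_0^{p^{j\tau}}$, and similarly for $w$ and $z$. Since $d\equiv2\pmod{p-1}$, we get $C_0=(1+z_0)^d+(1-z_0)^d-2\ne0$. The sign equals $(C_0\cdots C_{m-1})^{(p-1)/2}=\eta(C_0)$. So both values of $\eta$ occur, contrary to Lemma \ref{lem-second}.
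\end{IEEEproof}

We shall use the following fact about power series over $\fp$, for $p$-integral $b\in\Q$:
\begin{equation}\label{eq-star}
(1+y)^b+(1-y)^b=2\quad\Longleftrightarrow\quad b=0\text{ or $b$ is a power of }p.
\end{equation}
To prove it, reduce to the case where $b$ is a unit and differentiate.

\subsection{Values with one term}

\begin{Lemma}\label{lem-one}
If $n=1$, then $a$ is of quotient type.
\end{Lemma}

\begin{IEEEproof}
If $a<0$, then $e=H$ violates (\ref{eq-BB}). So let $a=A/B\ne1$, where $A$ and $B$ now denote coprime positive integers prime to $p$. Put $X=\max(A,B)$, $Y=\min(A,B)$ and $M=X-Y$, and let $\rho$ be the largest power of $p$ dividing $M$.

As $c$ varies, $c^{2B-A}$ runs through the $g$-th roots of unity for some $g$. The curves $\mathcal X$ are \'etale covers of the $g^2$ curves
\[(F^+)^B=\gamma(1+z)^A,\qquad(F^-)^B=\gamma'(1-z)^A,\qquad\gamma^g=\gamma'^g=1,\quad z\ne\pm1.\]
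By Lemma \ref{lem-square}, every zero of $C=F^++F^--2$ on these curves is multiple. The equations $C=dC/dz=0$ give $F^\pm=1\pm z$. So a zero is determined by its coordinate $z$, and $z$ lies in
\[Z=\{z:(1+z)^{gM}=(1-z)^{gM}=1\},\qquad|Z|\le gM/\rho.\]
The Taylor coefficient of order $\rho+1$ at such a zero is $2\binom a{\rho+1}(1-z^2)^{-\rho}\ne0$. Hence its multiplicity is at most $\rho+1$.

Each of the $g^2$ curves is an open part of a Fermat curve of degree $B$, on which $C=0$ is cut out by a Fermat curve of degree $A$. Above each of $z=1,-1,\infty$, the projective closures meet for at most $g$ pairs $(\gamma,\gamma')$. They then meet in one point, with multiplicity $Y$. B\'ezout's theorem gives
\begin{equation}\label{eq-bezout}
g^2XY-3gY\le(\rho+1)|Z|\le2gM.
\end{equation}

Suppose that $g\ge2$. Then (\ref{eq-bezout}) forces $g=2$, $Y=1$, $\rho=1$ and $|Z|\ge2M-1$. With $t=2M$, it follows that
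\[(x^t-1)(x-\beta)=((x-2)^t-1)(x-\beta')\]
for some $\beta,\beta'$. Differentiation gives $x^{t-1}((t+1)x-t\beta)=(x-2)^{t-1}((t+1)x-t\beta'-2)$. If $t>2$, both sides vanish, so $p\mid t+1$, $\beta=0$ and $\beta'=2$. Then $t+1$ is a power of $p$ by (\ref{eq-star}). So $X=2$ or $X=(p^i+1)/2$, and $a=X^{\pm1}$ is of quotient type.

Suppose that $g=1$. Then $A$ is even and $B$ is odd, so the closures do not meet above $\infty$. Now $XY-2Y\le(\rho+1)|Z|\le2M$, whence $Y\le2$. If $Y=2$, equality holds throughout. Then the set of $M$-th roots of unity is stable under $x\mapsto2-x$. It also contains $2$, because the closures meet above $z=\pm1$. This is absurd. So $B=1$, and $d\equiv A\pmod N$ for large $m$, as one checks modulo $p-1$ and $N/(p-1)$. Thus the fixed monomial $x^A$ is PN for infinitely many $m$, and \cite{Zieve,Leducq} give $A=p^i+1$ or $A=(3^i+1)/2$.
\end{IEEEproof}

\subsection{Values with several terms}

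Let $n\ge2$ and put $y_l=z_{i_l}$. Then $C_0$ is the pullback of a function on $\mathcal X^n$, on which $y_1,\dots,y_n$ are \'etale coordinates. The pullback multiplies orders of vanishing by powers of $p$, so it preserves their parity. Call a prime divisor {\em special} if it lies in $\{z_t={\rm const}\}$ or in $\{z_t=z_{t'}\}$ with $t\not\equiv t'\pmod k$.

\begin{Lemma}\label{lem-special}
Every component of $\{C_0=0\}$ is special.
\end{Lemma}

\begin{IEEEproof}
On $C_0=0$ the derivative
\[\frac{\partial C_0}{\partial y_l}=a_l\Big(\frac{F_0^+}{1+y_l}-\frac{F_0^-}{1-y_l}\Big)\]
vanishes only where $F_0^\pm=1\pm y_l$. Suppose that this happens on a whole component $V$. Write $a-\theta^{i_l}=\sum b_t\theta^t$, with unit coefficients and indices distinct modulo $k$. Both products $\prod(1\pm z_t)^{Hb_t}$ are constant on the divisor $V$. So the nonvanishing forms $\sum b_t\,dz_t/(1+z_t)$ and $\sum b_t\,dz_t/(1-z_t)$ are proportional along $V$, and all these $z_t$ are equal on $V$. If there is only one index $t$, then $z_t$ is constant on $V$. In both cases $V$ is special.

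Now let $V$ be a component that is not special. No partial derivative vanishes identically on it, so it has odd multiplicity in $C_0$. By Lemma \ref{lem-square} it is also a component of some $C_j$ with $0<j<k$. By the same argument, no partial derivative of $C_j$ in the variables $z_{j+i_l}$ vanishes identically on $V$.

The sets $I=\{i_1,\dots,i_n\}$ and $I+j$ have the same residues modulo $k$, since these record the factors of $\mathcal X^k$ on which $V$ depends. After a common Frobenius twist, the second equation of $V$ is therefore an equation in the variables $y_l^{p^{e_l}}$, with $\min e_l=0$. Its differential in the coordinates $y_l$ is nonzero, so it is proportional to $dC_0$ along $V$. It has no term $dy_l$ with $e_l>0$. Hence all $e_l$ vanish, and $I+j$ is a translate of $I$ by a multiple of $k$. This is impossible.
\end{IEEEproof}

\begin{Lemma}\label{lem-several}
If $n\ge2$, then $a$ is of quotient type.
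\end{Lemma}

\begin{IEEEproof}
Take $c=c'=1$. At the point where all $v_j=w_j=1$,
\[C_0=\Big(\sum a_ly_l\Big)^2-\sum a_ly_l^2+\text{higher terms},\]
and every cross term $y_ly_{l'}$ occurs. By Lemma \ref{lem-special}, $C_0$ is locally a unit times two factors, possibly equal. Each has the form $y_l$ or $y_l-y_{l'}^{p^e}$. We call them the {\em branches}.

Assign the {\em gap} $|t-t'|$ to the branch $z_t=z_{t'}$, and the gap $\infty$ to the branch $z_t=0$. The $k$ shifts of a branch run exactly once through all branches with that gap. Since $\Pi$ is a square, the two branches of $C_0$ have the same gap. Put $\sigma=\theta^{i_1-i_2}$.

Let $n\ge3$. As all cross terms occur, $n=3$ and, after relabelling, the branches are $y_1=y_2$ and $y_1=y_3$. Substituting these into $C_0$ and using (\ref{eq-star}) gives $(a_1,a_2,a_3)=(-1,1,1)$. Equality of the gaps gives $i_2+i_3=2i_1$. So
\[a=\theta^{i_2}(1-\sigma+\sigma^2)=\theta^{i_2}\frac{1+\sigma^3}{1+\sigma}.\]

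Let $n=2$. If the gaps are infinite, the branches are $y_1=0$ and $y_2=0$, and (\ref{eq-star}) gives $a_1=a_2=1$, as required. Otherwise $a_1,a_2\ne1$. Differentiating along a component with $y_1$ constant would give $a_2=1$, and symmetrically, so there are no such components. Every component therefore satisfies $y_1=y_2^\rho$ with $\rho\in p^\Z$.

On such a component $F_0^\pm$ are constant multiples of $(1\pm y_2)^b$, where $b=a_1\rho+a_2$. If $b\ne0$, differentiation as for (\ref{eq-star}) shows that $b\in p^\Z$ and that both constants are $1$. In particular
\begin{equation}\label{eq-lin}
a_1\rho+a_2=1\ \text{ if }\rho>1,\qquad a_1+a_2/\rho=1\ \text{ if }\rho<1.
\end{equation}
Let $\rho\ge\rho'$ belong to the two branches. Relabelling, we may assume $\rho\rho'\ge1$.

Write $a_1=A/B$ in lowest terms with $B>0$. Put $\nu=AB$ if $A>0$, and $\nu=2|A|B$ if $A<0$. We claim that
\begin{equation}\label{eq-count}
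\nu=1+\max(1,1/\rho')\qquad\text{if }a_1+a_2\ne0.
\end{equation}
Fix a generic point of the second factor. Then $C_0$ descends to the function $\beta v^A+\beta'w^A-2$ on the curve $v^B+w^B=2$, where $\beta$, $\beta'$ and $\beta/\beta'$ are transcendental. By B\'ezout's theorem it has $\nu$ zeros, counted with multiplicity, all finite and with $vw\ne0$. On the other hand, $b\neq0$ for every component, so $F_0^\pm=(1\pm y_2)^b$ on it. Thus the component is given by the same formula as one of the two branches, and $v$ and $w$ are determined on it. Each factor $y_1-y_2^\rho$ contributes $\max(1,1/\rho)$ zeros. This proves (\ref{eq-count}). Three cases remain.
\begin{enumerate}
\item $\rho>\rho'\ne1$. Equality of the gaps means $\sigma^2=\rho\rho'$, so $\rho\rho'>1$. By (\ref{eq-lin}) we have $\rho'<1$ and $0<a_1<1/\rho$. Then $\nu>\rho>1+1/\rho'$, contrary to (\ref{eq-count}).

\item $\rho>\rho'=1$. Here $\sigma^2=\rho$. If $a_1+a_2=0$, then $a_1=1/(\rho-1)$ and $a=\theta^{i_2}/(1+\sigma)$. Otherwise $a_1+a_2$ is a power of $p$, so $a_1<0$ by (\ref{eq-lin}). Then $\nu=2$ gives $a_1=-1$ and $a=\theta^{i_2}(1-\sigma+\sigma^2)$.

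\item $\rho=\rho'$. Both partial derivatives vanish on the double branch, so $F_0^+=1+y_1=1+y_2$ there. Hence $\rho=1$ and $a_1+a_2=1$, and $\nu=2$ gives $a_1\in\{1/2,2,-1\}$. If $a_1=1/2$, then $a=\theta^{i_2}(1+\sigma)/2$. Otherwise we may assume $(a_1,a_2)=(2,-1)$, and we take $c=c'=-1$ instead. Then
\[C_0=-2\,\frac{(y_1-y_2)^2+2(1-y_2^2)}{1-y_2^2}.\]
The numerator defines a smooth conic, which is not special. This contradicts Lemma \ref{lem-special}.
\end{enumerate}
Every value of $a$ that survives is of quotient type.
\end{IEEEproof}

\subsection{The classification}

\begin{Theorem}\label{thm-main}
For every odd prime $p$ there is an $m_0$ such that the following holds for all primes $m\ge m_0$. The monomial $x^d$ is a weakly regular PN function on ${\mathbb F}_{p^m}$ if and only if the cyclotomic coset of $d$ contains
\begin{itemize}
\item $p^i+1$ for some $i$; or
\item $(3^i+1)/2$ for some odd $i<m$, with $p=3$.
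\end{itemize}
\end{Theorem}

\begin{IEEEproof}
These are the known exponents, and they are weakly regular. Suppose that there are other weakly regular PN exponents for infinitely many primes $m$. By Theorem \ref{thm-families}, infinitely many of them lie in one radical family. By Lemmas \ref{lem-one} and \ref{lem-several}, its value is of quotient type. Lemma \ref{lem-known}, applied to the relation $Hd=f(\theta)$, shows that they are known for large $m$, a contradiction.
\end{IEEEproof}

\begin{Corollary}
For all large primes $m$, there are exactly $m-1$ cyclotomic cosets of weakly regular PN exponents over ${\mathbb F}_{3^m}$, and $m+O(1)$ cosets of PN exponents in all. Hence the PN monomials give $m+O(1)$ optimal ternary codes $\mathcal{C}_{(0,1,d)}$ with parameters $[3^m-1,3^m-2m-2,5]$.
\end{Corollary}

\begin{IEEEproof}
The two known families give $(m+1)/2$ and $(m-1)/2$ cosets, and they share only the coset of $2$. Apply Theorems \ref{thm-families} and \ref{thm-main}.
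\end{IEEEproof}

\section{Conclusions}

The weakly regular PN monomials were determined in every odd characteristic and every sufficiently large prime degree: they are the Dembowski--Ostrom and Coulter--Matthews monomials. In these degrees, the constructions of optimal ternary cyclic codes in \cite{CDY} and \cite[Thm.~9]{LLHDT} therefore admit no further weakly regular monomials as input.

This falls short of the full classification of PN monomials in three respects. The degree is prime. The bound $m_0$ is not effective. Finally, PN monomials that are not weakly regular have not been excluded, although Theorem \ref{thm-families} confines them to finitely many radical families.

\end{document}
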